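\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\calN}{\mathcal N}
\newcommand{\bV}{\mathbf V}
\newcommand{\bN}{\mathbf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\fK}{\mathfrak K}
\newcommand{\tod}{\stackrel{\mathcal D}{\to}}
\allowdisplaybreaks

\title{On the asymptotic normality of logarithmic means of the periodogram
of nonlinear and discrete valued time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove central limit theorems for weighted means of the logarithm of the
periodogram over the whole frequency band. The observations form a weakly
dependent Bernoulli shift with four moments and a positive spectral density.
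They need not be linear, and their distribution need not be smooth. This gives
the limit law of the Davis--Jones estimator of the prediction error variance
for count data and GARCH type models. It also gives central limit theorems for
the log determinant of a random circulant matrix and for the Mahler measure of
a random polynomial, including the case of independent random signs.

\medskip\noindent
{\it Keywords:} periodogram, prediction error variance, Bernoulli shift,
small ball probability, circulant matrix, Mahler measure
\end{abstract}

\section{Introduction}\label{intro}

The variance of the error of the best linear one step predictor is a basic
characteristic of a stationary time series. If the series has spectral density
$f$, the Kolmogorov--Szeg\H{o} formula expresses it as
\[
\sigma^2=\exp\Big\{\frac1\pi\int_0^\pi\log(2\pi f(\lambda))\,d\lambda\Big\}.
\]
Other weighted integrals of $\log f$ give the cepstral coefficients, which
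determine the Wold decomposition and are the parameters of the exponential
model of Bloomfield (1973).

These quantities can be estimated with no model and no bandwidth. Given
$X_1,\dots,X_N$, let
\[
I_N(\lambda)=\frac1{2\pi N}\Big|\sum_{t=1}^NX_te^{it\lambda}\Big|^2,\qquad
\lambda_j=\frac{2\pi j}N,\qquad n=\lfloor (N-1)/2\rfloor,
\]
and let $\gamma$ be Euler's constant. The estimator of Davis and Jones (1968)
and its integral version are
\begin{equation}\label{est}
\hat\sigma_N^2=\exp\Big\{\gamma+\frac1n\sum_{j=1}^n\log(2\pi I_N(\lambda_j))\Big\},
\quad
\tilde\sigma_N^2=\exp\Big\{\gamma+\frac1\pi\int_0^\pi\log(2\pi I_N(\lambda))\,d\lambda\Big\}.
\end{equation}
The first is essentially a power of the determinant of the circulant matrix
built from the sample. The second is a multiple of the squared Mahler measure
of the polynomial with coefficients $X_1,\dots,X_N$.

For Gaussian series the limit law of $\hat\sigma_N^2$ goes back to Davis and
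Jones (1968) and Hannan and Nicholls (1977). The general case is harder, since
the periodogram ordinates are dependent and the logarithm is singular at zero.
With discrete data an ordinate can even vanish. Chen and Hannan (1980) proved
consistency for linear processes. Fa\"y and Soulier (2001) proved a central
limit theorem for nonlinear functionals of the periodogram of an independent
sequence, and Fa\"y, Moulines and Soulier (2002) extended it to linear
processes; see also Velasco (2000) and Fa\"y (2010). For singular functionals
such as the logarithm, this theory uses Edgeworth expansions of densities and
requires a smooth innovation law. Fa\"y (2010) points out that linearity is
crucial to the method and that lattice distributions are excluded. Janas and
von Sachs (1995) allow nonlinear mixing processes, but obtain only consistency.

To the best of our knowledge, the limit law of \eqref{est} has therefore
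remained open for nonlinear models and for discrete data, even for independent
random signs. In that case Meckes (2009) studied the probability that the
circulant matrix is singular. Choi and Erd\'elyi (2014) found the first order
behavior of the Mahler measure, and Yakir (2021) proved a concentration
estimate for it. We know of no fluctuation theorem for either quantity.

In this paper we find the limit laws of both statistics in \eqref{est}, and of
their weighted versions, for $L^4$--$m$--approximable Bernoulli shifts. We
assume neither linearity nor any Cram\'er type condition, and we do not pool or
taper the periodogram. We use the scheme that Berkes, Horv\'ath and Rice (2016)
developed for long run covariance estimators: pass to an $m$--dependent
sequence, project onto finitely many basis functions, obtain a normal limit
from blocks, and remove the approximations by second moment bounds. Their
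statistic is quadratic in the data. To apply the scheme to a singular
statistic, we need the range of dependence to grow with $N$, together with
small ball estimates below the Berry--Esseen scale.

Section \ref{main} contains the assumptions and the main results. Section
\ref{appl} applies them to the prediction error variance, circulant
determinants and Mahler measures. The proofs are in Section \ref{proofs}.

\section{Assumptions and main results}\label{main}

We write $\|Y\|_p=(E|Y|^p)^{1/p}$. We assume that
\begin{equation}\label{a1}
X_t=g(\epsilon_t,\epsilon_{t-1},\dots),\quad -\infty<t<\infty,
\end{equation}
where $g$ is real valued and measurable and the $\epsilon_t$ are independent
and identically distributed elements of a measurable space, and that
\begin{equation}\label{a2}
EX_0=0,\qquad EX_0^4<\infty .
\end{equation}
Let $\{\epsilon_t^*\}$ be an independent copy of $\{\epsilon_t\}$. The
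dependence condition is
\begin{equation}\label{a3}
c_m=\|X_0-g(\epsilon_0,\dots,\epsilon_{-m+1},\epsilon^*_{-m},\epsilon^*_{-m-1},\dots)\|_4
=O(m^{-\alpha})\quad\text{for some }\alpha>3.
\end{equation}
Under \eqref{a1}--\eqref{a3} the autocovariances $r_h=EX_0X_h$ and the fourth
order cumulants are absolutely summable (see Subsection \ref{s1}). Hence
$f(\lambda)=(2\pi)^{-1}\sum_hr_he^{ih\lambda}$ and
\[
f_4(\mu_1,\mu_2,\mu_3)=(2\pi)^{-3}\sum_{h_1,h_2,h_3}
{\rm cum}(X_{h_1},X_{h_2},X_{h_3},X_0)\,e^{i(h_1\mu_1+h_2\mu_2+h_3\mu_3)}
\]
are continuous. Finally we assume that
\begin{equation}\label{a4}
f(\lambda)>0\quad\text{for all }\lambda .
\end{equation}

The coefficients $c_m$ are those of H\"ormann and Kokoszka (2010). They decay
geometrically for causal ARMA and GARCH(1,1) processes with four moments, and
for iterated random functions that contract in $L^4$. A linear process
$X_t=\sum_{k\ge0}b_k\epsilon_{t-k}$ with centered innovations satisfies
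\eqref{a3} if $E\epsilon_0^4<\infty$ and $b_k=O(k^{-\beta})$ for some
$\beta>7/2$.

For a continuous real function $a$ on $[0,\pi]$ define
\[
S_N(a)=\frac1{\sqrt N}\sum_{j=1}^na(\lambda_j)\Big\{\log\frac{I_N(\lambda_j)}{f(\lambda_j)}+\gamma\Big\},
\qquad
A_N(a)=\frac1{\sqrt N}\sum_{j=1}^na(\lambda_j)\Big\{\frac{I_N(\lambda_j)}{f(\lambda_j)}-1\Big\},
\]
and
\[
s^2(a)=\frac1{2\pi}\int_0^\pi a^2(\lambda)\,d\lambda,\qquad
v(a)=s^2(a)+\frac1{2\pi}\int_0^\pi\!\!\int_0^\pi a(\lambda)a(\mu)
\frac{f_4(\lambda,-\lambda,\mu)}{f(\lambda)f(\mu)}\,d\lambda\,d\mu .
\]

\begin{theorem}\label{th1}
If \eqref{a1}--\eqref{a4} hold, then $P\{\min_{1\le j\le n}I_N(\lambda_j)>0\}\to1$ and
\begin{equation}\label{res}
\big(A_N(a),\;S_N(a)-A_N(a)\big)\tod(\mathcal Z_1,\mathcal Z_2),
\end{equation}
where $\mathcal Z_1$ and $\mathcal Z_2$ are independent centered normal
variables with variances $v(a)$ and $(\pi^2/6-1)s^2(a)$. In particular,
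$S_N(a)\tod N\big(0,\,v(a)+(\pi^2/6-1)s^2(a)\big)$.
\end{theorem}

Let $\tilde S_N(a)$ and $\tilde A_N(a)$ be defined in the same way, with the
sum over $\lambda_1,\dots,\lambda_n$ replaced by
$(N/2\pi)\int_0^\pi\cdots d\lambda$. Put
\[
\fK=\sum_{p=1}^\infty\frac1{p^2}\int_{-\infty}^\infty
\Big(\frac{\sin\pi x}{\pi x}\Big)^{2p}dx\approx1.325 .
\]

\begin{theorem}\label{th2}
If \eqref{a1}--\eqref{a4} hold, then \eqref{res} holds for $\tilde S_N(a)$ and
$\tilde A_N(a)$, with variances $v(a)$ and $(\fK-1)s^2(a)$.
\end{theorem}

Thus the distribution of the data affects the limit only through the part of
the statistic that is linear in the periodogram. The rest has a universal
limit.

\begin{remark}
Theorem \ref{th1} does not need $EX_0=0$, because $I_N(\lambda_j)$,
$1\le j\le n$, is unchanged when a constant is added to the data. Fourth
moments enter the limit through $v(a)$. We do not claim that the exponent $3$
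in \eqref{a3} is optimal. For linear processes with smooth innovations, the
methods cited in Section \ref{intro} allow more slowly decaying coefficients.
\end{remark}

\subsection{The limiting variance}

For the constant weight $a=2$ we have $s^2(2)=2$ and $v(2)=2+\kappa$, where
\[
\kappa=\frac2\pi\int_0^\pi\!\!\int_0^\pi
\frac{f_4(\lambda,-\lambda,\mu)}{f(\lambda)f(\mu)}\,d\lambda\,d\mu .
\]
For a linear process the integrand is constant, and
$\kappa=E\epsilon_0^4/(E\epsilon_0^2)^2-3$. In that case the cumulant term in
$v(a)$ vanishes whenever $\int_0^\pi a=0$. Since $S_N(a)$ is linear in $a$, the
cepstral statistics $S_N(2\cos h\lambda)$, $h=1,2,\dots$, are then
asymptotically independent $N(0,\pi^2/6)$.

\section{Application to prediction variances, determinants and Mahler measures}\label{appl}

Our first application gives the limit laws of the estimators \eqref{est}.
Let $\hat r_N=n^{-1}\sum_{j=1}^n2\pi I_N(\lambda_j)$.

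\begin{theorem}\label{th3}
If \eqref{a1}--\eqref{a4} hold, then
\[
\sqrt N\log(\hat\sigma_N^2/\sigma^2)\tod N(0,\pi^2/3+\kappa),\qquad
\sqrt N\log(\tilde\sigma_N^2/\sigma^2)\tod N(0,2\fK+\kappa).
\]
If in addition the $X_t$ are uncorrelated, then
$\sqrt N\log(\hat\sigma_N^2/\hat r_N)\tod N(0,\pi^2/3-2)$.
\end{theorem}

Since $\fK<\pi^2/6$, the integral estimator has the smaller asymptotic
variance. By the last assertion, the white noise test that compares the
geometric and arithmetic means of the periodogram keeps its Gaussian critical
values under conditional heteroskedasticity and for discrete data.

Next let $C_N$ be the circulant matrix with first row $(X_1,\dots,X_N)$. Let
\[
\mathcal M_N=\exp\Big\{\frac1{2\pi}\int_0^{2\pi}
\log\Big|\sum_{t=1}^NX_te^{i(t-1)\lambda}\Big|\,d\lambda\Big\}
\]
be the Mahler measure of $X_1+X_2z+\dots+X_Nz^{N-1}$.

\begin{theorem}\label{th4}
If \eqref{a1}--\eqref{a4} hold, then $P\{\det C_N\ne0\}\to1$, and
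\begin{align*}
\frac1{\sqrt N}\Big\{\log|\det C_N|-\frac N2\big(\log(N\sigma^2)-\gamma\big)\Big\}
&\tod N\Big(0,\frac{\pi^2}{12}+\frac\kappa4\Big),\\
\sqrt N\Big\{\log\mathcal M_N-\frac12\big(\log(N\sigma^2)-\gamma\big)\Big\}
&\tod N\Big(0,\frac\fK2+\frac\kappa4\Big).
\end{align*}
\end{theorem}

For independent symmetric signs, $\sigma^2=1$ and $\kappa=-2$. The two
variances are then $\pi^2/12-1/2\approx0.322$ and $(\fK-1)/2\approx0.162$. The
first assertion is a circulant counterpart of the logarithmic law for matrices
with independent entries (Nguyen and Vu (2014)). The second gives the
fluctuations of the Mahler measure of a random Littlewood polynomial.

\section{Proofs of Theorems \ref{th1}--\ref{th4}}\label{proofs}

We first replace the data by a sequence with dependence range $N^{1/5}$
(Subsection \ref{s1}) and estimate the characteristic function of its Fourier
transform (Subsection \ref{s2}). These estimates allow us to smooth the
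singularity of the logarithm (Subsection \ref{s3}) and to project onto finitely
many Laguerre polynomials (Subsection \ref{s4}). The projected statistic is
asymptotically normal (Subsection \ref{s5}), and we remove the approximations
in Subsection \ref{s6}.

Theorems \ref{th1} and \ref{th2} are proved together. The measure $\nu_N$ is
either counting measure on $\{\lambda_1,\dots,\lambda_n\}$ or $N/(2\pi)$ times
Lebesgue measure on $[0,\pi]$, and we drop the tildes. Conditions
\eqref{a1}--\eqref{a4} are in force, and $N$ is large. Constants $C,c>0$ may
change from line to line. They, and all $O(\cdot)$ terms, are uniform in $N$
and in the frequencies.

\subsection{Approximation with $m$--dependent sequences}\label{s1}

Let $X_t^{(m)}=E(X_t\mid\epsilon_t,\dots,\epsilon_{t-m+1})$. Jensen's
inequality gives $\|X_t-X_t^{(m)}\|_4\le c_m$. Suppose that the largest gap
between $t_1\le t_2\le t_3\le t_4$ has length $m\ge1$. If we replace the
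variables after this gap by their versions $X_t^{(m)}$, the joint cumulant
vanishes. Hence $|{\rm cum}(X_{t_1},\dots,X_{t_4})|\le Cc_m$. Up to translation
there are $O(m^2)$ such quadruples, so the cumulants are summable. Likewise
$|r_h|\le Cc_{|h|}$, so $\sum|h||r_h|<\infty$ and $f$ is Lipschitz.

Put
\[
W(\lambda)=\frac1{\sqrt{2\pi Nf(\lambda)}}\sum_{t=1}^NX_te^{it\lambda},\qquad
\rho(\lambda)=\frac1N\sum_{t=1}^Ne^{it\lambda},
\]
so that $|W|^2=I_N/f$. We have $|\rho(\lambda)|\le\min\{1,\pi/(N|\lambda|)\}$
for $|\lambda|\le\pi$, and therefore
\begin{equation}\label{rho}
\sup_\lambda\int|\rho(\lambda\pm\mu)|\,d\nu_N(\mu)\le C\log N .
\end{equation}
Summing over lags gives
$EW(\lambda)\overline{W(\mu)}=(f(\lambda)/f(\mu))^{1/2}\rho(\lambda-\mu)+O(1/N)$.
Since $f$ is Lipschitz and $\overline{W(\mu)}=W(-\mu)$, it follows that
\begin{equation}\label{cov}
EW(\lambda)\overline{W(\mu)}=\rho(\lambda-\mu)+O(1/N),\qquad
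EW(\lambda)W(\mu)=\rho(\lambda+\mu)+O(1/N).
\end{equation}
Summability of the cumulants also gives $\|W(\lambda)\|_4\le C$.

We fix the parameters
\[
\ell=\lceil N^{1/5}\rceil,\qquad M=\lceil N/\ell\rceil,\qquad R=N^{2/15},
\]
so that $R$ has the order of $M^{1/6}$. Let $V(\lambda)$ be defined as
$W(\lambda)$, with $X_t^{(\ell)}$ in place of $X_t$.

\begin{lemma}\label{l1}
There is $0<\eta<1/2$ such that $\Delta=\sup_\lambda|W(\lambda)-V(\lambda)|$
satisfies $\|\Delta\|_2=O(N^{-1/2-2\eta})$.
\end{lemma}

\begin{proof}
Let $Y_t=X_t^{(2m)}-X_t^{(m)}$, and cut $\{1,\dots,N\}$ into consecutive
intervals $J_b$ of length $2m$, the last possibly shorter. The sums
$\sum_{t\in J_b}Y_te^{it\lambda}$ are centered. They are independent for odd
$b$, and also for even $b$. They are bounded by $H_b=\sum_{t\in J_b}|Y_t|$, and
$\sum_bEH_b^2\le2mN\|Y_0\|_2^2\le CNm^{1-2\alpha}$.

By Bernstein's inequality, the supremum of a trigonometric polynomial of degree
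$N$ is at most twice its maximum over a fixed grid of $O(N)$ points.
Symmetrization and Hoeffding's inequality now give
\[
\Big\|\sup_\lambda\Big|\sum_{t=1}^NY_te^{it\lambda}\Big|\Big\|_2
\le C(N\log N)^{1/2}m^{1/2-\alpha}.
\]
Sum over $m=\ell,2\ell,4\ell,\dots$, and use
$\ell^{1/2-\alpha}\le N^{-1/2-(\alpha-3)/5}$.
\end{proof}

At a single frequency the same argument uses only the $L^2$ approximation rate
and produces no logarithm. Thus, if $Y_t$ is a centered Bernoulli shift and
$Y_t^{(m)}=E(Y_t\mid\epsilon_t,\dots,\epsilon_{t-m+1})$ satisfies
$\|Y_0-Y_0^{(m)}\|_2=O(m^{-\alpha})$, then
\begin{equation}\label{single}
\Big\|N^{-1/2}\sum_{t=1}^N(Y_t-Y_t^{(m)})e^{it\lambda}\Big\|_2\le Cm^{1/2-\alpha}.
\end{equation}

Let $B_b=\{(b-1)\ell+1,\dots,b\ell\}$. Write $V=\sum_{b=1}^M\xi_b$, where
$\xi_b(\lambda)$ collects the terms with $t\in B_b$. Then $\xi_b$ is a function
of the innovations in $B_{b-1}\cup B_b$. Summability of the cumulants and
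$\ell c_\ell\le C$ give
\begin{equation}\label{xi}
\|\xi_b(\lambda)\|_4\le CM^{-1/2}.
\end{equation}
Define
\[
G_b=\Big\{\sup_\lambda|\xi_b(\lambda)|\le1/R\Big\},\qquad G=\bigcap_{b=1}^MG_b .
\]
If a trigonometric polynomial $T$ has at most $\ell$ consecutive terms, then
$\sup|T|^4\le C\ell\int_0^{2\pi}|T|^4$, by the Cauchy--Schwarz inequality and
Parseval's identity for $T^2$. Hence
\begin{equation}\label{G}
P(G_b^c)\le CR^4\ell M^{-2}\le CN^{-1/15}M^{-1},\qquad P(G)\to1 .
\end{equation}

\subsection{Characteristic functions}\label{s2}

Let $\Lambda=[2\pi N^{-2/3},\pi-2\pi N^{-2/3}]$ and
$\Lambda^+=\Lambda\cup\{\lambda_1,\dots,\lambda_n\}$. For
$\mu,\mu'\in\Lambda^+$ both $\rho(\mu)$ and $\rho(\mu+\mu')$ are $O(N^{-1/3})$.

Fix $k$ and take $\mu_1,\dots,\mu_k\in\Lambda^+$, not necessarily distinct. We
regard $\bV=(V(\mu_1),\dots,V(\mu_k))$ as a vector in $\mathbb R^{2k}$. Let
$\calN(\lambda)$ be the centered complex Gaussian process with
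\[
E\calN(\lambda)\overline{\calN(\mu)}=\rho(\lambda-\mu),\qquad
E\calN(\lambda)\calN(\mu)=0 .
\]
Let $\Sigma$ be the covariance matrix of
$\bN=(\calN(\mu_1),\dots,\calN(\mu_k))\in\mathbb R^{2k}$. By \eqref{cov} and
Lemma \ref{l1},
\begin{equation}\label{Sig}
{\rm cov}(\bV)=\Sigma+O(N^{-1/3})=\Sigma+O(R^{-2}).
\end{equation}

We call $Q=N^{-1/2}\sum_{t=1}^NZ_t$ a {\it local sum} if
$Z_t=z(\epsilon_t,\dots,\epsilon_{t-m+1})$ is centered with finite variance,
where the real function $z$ and the integer $m$ do not depend on $N$. Constants
may depend on $k$ and $z$. Define the entire function
\[
\Phi(u)=E\big[\one_G\exp(iQ+iu\cdot\bV)\big],\qquad u\in\mathbb C^{2k}.
\]
The recursion in the next proof is a version of the method of Heinrich (1982).

\begin{lemma}\label{l2}
The function $F(u)=\Phi(u)\exp(u^{\top}\Sigma u/2)$ satisfies $|F(u)|\le C$ for
all complex $u$ with $|u|\le R$.
\end{lemma}

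\begin{proof}
Let $y_b=iN^{-1/2}\sum_{t\in B_b,\,t\le N}Z_t$ and
$z_b=iu\cdot(\xi_b(\mu_1),\dots,\xi_b(\mu_k))$. Put
$\zeta_b=\one_{G_b}e^{y_b+z_b}-1$ and $\zeta_0=0$. Then
$\Phi(u)=E\prod_{b=1}^M(1+\zeta_b)$, and the $\zeta_b$ are $1$--dependent. We
have $\|y_b\|_2\le CM^{-1/2}$ and, by \eqref{xi}, $\|z_b\|_3\le CM^{-1/3}$.
Also $|z_b|\le\sqrt k$ on $G_b$.

If $y$ is imaginary and $|z|\le2\sqrt k$ on an event $A$, Taylor's formula gives
\[
|\one_Ae^{y+z}-1-y-z-yz-z^2/2|\le C(\one_{A^c}+|y|^2+|z|^3).
\]
We apply this to $1+\zeta_b$ and to $(1+\zeta_{b-1})(1+\zeta_b)$. With
\eqref{G} we obtain
\begin{equation}\label{two}
\begin{split}
E\zeta_b&=E(y_bz_b+z_b^2/2)+O(1/M),\\
E\zeta_{b-1}\zeta_b&=E(y_{b-1}z_b+y_bz_{b-1}+z_{b-1}z_b)+O(1/M).
\end{split}
\end{equation}
Moreover $\|\zeta_b\|_2\le\delta$ and $|E\zeta_b|\le\delta^2$ with
$\delta=CM^{-1/3}$. Separating odd and even indices and using the
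Cauchy--Schwarz inequality, we get
$|E\zeta_b\cdots\zeta_{b-r+1}|\le\delta^r$.

Let $\Pi_b=E\prod_{j\le b}(1+\zeta_j)$, with $\Pi_0=\Pi_{-1}=1$. Expanding the
product from its last factor and using $1$--dependence,
\[
\Pi_b=\Pi_{b-1}+\sum_{r=1}^bE(\zeta_b\cdots\zeta_{b-r+1})\,\Pi_{b-r-1}.
\]
Suppose that $|\Pi_j/\Pi_{j-1}-1|\le3\delta^2$ for $j<b$. Then
$\Pi_{b-r-1}/\Pi_{b-1}$ is $1+O(\delta^2)$ for $r\le2$, and has modulus at most
$2^r$ for all $r$. Hence
\[
\Pi_b/\Pi_{b-1}=1+E\zeta_b+E\zeta_{b-1}\zeta_b+O(\delta^3),
\]
and the induction continues. Since $M\delta^3=O(1)$, multiplying these ratios
and using \eqref{two} gives
\[
\Phi(u)=\exp\big\{-\tfrac12u^{\top}{\rm cov}(\bV)u-u\cdot{\rm cov}(Q,\bV)+O(1)\big\}.
\]
Summing over the $O(\ell)$ lags at which $Z_t$ and $X_s^{(\ell)}$ can be
correlated, we find
\[
|{\rm cov}(Q,V(\mu))|\le C(\ell|\rho(\mu)|+\ell^2/N)\le C/R .
\]
The lemma now follows from \eqref{Sig}.
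\end{proof}

By Cauchy's estimates, the Taylor coefficients of $F$ satisfy
\begin{equation}\label{Fb}
F(u)=\sum_\beta F_\beta(iu)^\beta,\qquad
|F_\beta|\le C_\beta R^{-|\beta|},\qquad F_0=E\one_Ge^{iQ}.
\end{equation}

For large real $u$ we condition on all but a sparse set of innovations, in the
spirit of G\"otze and Hipp (1983). Beyond $|u|\approx\sqrt N$ we use the
equidistribution of the phases, as Konyagin and Schlag (1999) did for
independent signs. Let $q_j=N/\gcd(j,N)$.

\begin{lemma}\label{l3}
Let $Q=0$ and let $u$ be real. There are constants $\theta_0,\theta_1>0$ with
the following properties.
\begin{itemize}
\item[(i)] If $\Sigma$ is half the identity matrix, then
$|\Phi(u)|\le C\exp(-c|u|^2/\ell)$ for $|u|\le\theta_0\sqrt N$.
\item[(ii)] If $k=1$ and $\mu_1=\lambda_j$, then $|\Phi(u)|\le C\exp(-cN/\ell)$
for $\theta_0\sqrt N\le|u|\le\theta_1q_j\sqrt N$.
\end{itemize}
\end{lemma}

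\begin{proof}
A prime means that $\epsilon_s$ has been replaced by an independent copy. Put
$D_s=\bV-\bV'$ for $1-\ell<s\le N$. Write $\Phi(u)=E\prod_b(1+\zeta_b)$ as
above. For $s\in B_b$ let $\Psi_s=(1+\zeta_b)(1+\zeta_{b+1})$, omitting factors
whose index is outside $[1,M]$. No other factor involves $\epsilon_s$.

As $s$ runs through a residue class modulo $3\ell$, the $\Psi_s$ involve
disjoint sets of innovations. Let $E_s$ denote integration over $\epsilon_s$.
Integrating first over the innovations in the class gives
$|\Phi(u)|\le\prod_sE|E_s\Psi_s|$. Also
\[
(E|E_s\Psi_s|)^2\le E\Psi_s\overline{\Psi_s'}
\le E\cos(u\cdot D_s)+4\max_bP(G_b^c).
\]
We use $x\le e^{x-1}$ and \eqref{G}, and choose the best residue class. This
gives
\begin{equation}\label{H}
|\Phi(u)|\le C\exp\{-H(u)/(6\ell)\},\qquad
H(u)=\sum_sE\{1-\cos(u\cdot D_s)\}.
\end{equation}

For $h\ge1$, resampling $\epsilon_s$ changes $X_{s+h}$ by at most $2c_h$ in
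$L^4$. By Jensen's inequality the same is true of $X^{(\ell)}_{s+h}$. Hence
$\|D_s\|_4\le CN^{-1/2}$. The inequality of Efron and Stein (1981) states that
$\sum_sE(u\cdot D_s)^2\ge2\,{\rm var}(u\cdot\bV)$, and by \eqref{Sig} the right
side is at least $|u|^2/2$. As $1-\cos x\ge x^2/2-x^4/24$, we get
$H(u)\ge|u|^2/4-C|u|^4/N$. This proves (i).

For (ii), note that if $1\le s\le N-\ell+1$, then $D_s$ has the law of
$N^{-1/2}e^{is\lambda_j}D$, where the complex variable $D$ does not depend on
$s$. The other values of $s$ contribute $O(\ell/N)$ to $\sum_sE|D_s|^2$, and
this sum is at least $2+o(1)$. So $E|D|^2\ge1$, while $E|D|^4\le C$. The
Paley--Zygmund and Markov inequalities give $P\{1/2\le|D|\le C\}\ge c$.

For these $s$, $u\cdot D_s$ has the law of $Y\cos(s\lambda_j+\vartheta)$, where
$Y=|u||D|/\sqrt N$ and the pair $(Y,\vartheta)$ does not depend on $s$. Modulo
$2\pi$, the numbers $s\lambda_j$, $1\le s\le N$, run equally often through the
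multiples of $2\pi/q_j$. Therefore
\[
\frac1N\sum_{s=1}^N\cos\{Y\cos(s\lambda_j+\vartheta)\}
\le J_0(Y)+\frac{2\pi Y}{q_j},\qquad
J_0(y)=\frac1{2\pi}\int_0^{2\pi}\cos(y\cos x)\,dx .
\]
The Bessel function $J_0$ satisfies $\sup_{y\ge\theta_0/2}J_0(y)<1$. If
$\theta_1$ is small, the displayed bound is thus at most $1-c$ on
$\{1/2\le|D|\le C\}$. Hence $H(u)\ge cN-2\ell$, and (ii) follows from
\eqref{H}.
\end{proof}

Since $R^2/\ell$ has order $N^{1/15}$, the bound in (i) is smaller than any
power of $N$ once $|u|\ge R/2$.

\subsection{Small values of the periodogram}\label{s3}

\begin{lemma}\label{l4}
For $\mu\in\Lambda^+$ and $x\ge N^{-1/2}$,
\begin{equation}\label{ball}
P(G\cap\{|V(\mu)|\le x\})\le Cx^2 .
\end{equation}
Moreover, $P\{\min_{1\le j\le n}|W(\lambda_j)|\ge N^{-1/2-\eta}/2\}\to1$.
\end{lemma}

\begin{proof}
We use the inequality of Esseen (1966). If a finite measure on $\mathbb R^2$
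has Fourier transform $\Phi$ and $0<\theta\le1$, then a disc of radius $x$ has
mass at most $C_\theta x^2\int_{|u|\le\theta/x}|\Phi(u)|\,du$.

Take $k=1$, $Q=0$ and $\theta=\min(\theta_0,\theta_1,1)$. Lemma \ref{l2} gives
$|\Phi(u)|\le Ce^{-|u|^2/4}$ for $|u|\le R$, and Lemma \ref{l3} covers larger
$u$. So the integral is bounded when $x\ge N^{-1/2}$. For $\mu=\lambda_j$ it is
bounded even when $x\ge1/(q_j\sqrt N)$. This proves \eqref{ball}. At most $q$
indices $j$ have $q_j=q$, so for every $x>0$,
\[
P\Big(G\cap\Big\{\min_j|V(\lambda_j)|\le x\Big\}\Big)
\le C\sum_{j=1}^n\Big(x^2+\frac1{Nq_j^2}\Big)\le C\Big(Nx^2+\frac{\log N}N\Big).
\]
Take $x=N^{-1/2-\eta}$ and apply \eqref{G} and Lemma \ref{l1}.
\end{proof}

Let $\phi(w)=\log(|w|^2+N^{-2/3})$ for $w\in\mathbb C$.

\begin{lemma}\label{l5}
We have $S_N(a)=N^{-1/2}\int_\Lambda a\,\{\phi(V)+\gamma\}\,d\nu_N+o_P(1)$.
\end{lemma}

\begin{proof}
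We first show that, with probability tending to one,
\begin{equation}\label{eight}
\int\big|\log|W|\big|^8\,d\nu_N\le CN\log^8N .
\end{equation}
For $1\le j\le n$ let $h_j(z)=\sum_{t=1}^NX_t\exp\{it(\lambda_j+2\pi z/N)\}$.
We use Lemma \ref{l4} and $\sum_t|X_t|=O_P(N)$. With probability tending to
one, all these functions satisfy $|h_j(0)|\ge1/N$ and $|h_j(z)|\le N^2$ for
$|z|\le4$. This proves \eqref{eight} for counting measure.

By Jensen's formula, $h_j$ then has $O(\log N)$ zeros $z_r$ in $|z|<2$. Write
\[
h_j(z)=h^*(z)\prod_r\frac{2(z-z_r)}{4-\bar z_rz}.
\]
The function $\log(N^2/|h^*|)$ is nonnegative and harmonic in $|z|<2$, and it
is at most $3\log N$ at the origin. By Harnack's inequality it is at most
$9\log N$ on $[-1,1]$. On this interval each factor of the product has modulus
between $|z-z_r|/3$ and $1$, so its logarithm is bounded in $L^8[-1,1]$. Thus
$\int_{-1}^1|\log|h_j(x)||^8dx\le C\log^8N$. The intervals
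$|\lambda-\lambda_j|\le2\pi/N$ cover $[0,\pi]$, and \eqref{eight} follows for
Lebesgue measure too.

Let $\mathcal E$ consist of $[0,\pi]\setminus\Lambda$ and the points
$\mu\in\Lambda$ with $|V(\mu)|\le N^{-1/3}$. By \eqref{ball},
$\nu_N(\mathcal E)=O_P(N^{1/3})$. H\"older's inequality and \eqref{eight} give
\[
\int_{\mathcal E}\big|\log|W|\big|\,d\nu_N=O_P(N^{5/12}\log N).
\]
Also $|\phi(V)|\le C\log N$ on $\mathcal E\cap\Lambda$. So the contribution of
$\mathcal E$ to either side is negligible.

Outside $\mathcal E$, on the event $\Delta\le N^{-1/3}/2$, we have
\[
\big|\log|W|^2-\phi(V)\big|\le4\Delta|V|^{-1}+N^{-2/3}|V|^{-2}.
\]
By \eqref{ball}, the expectations of $|V|^{-1}$ and $|V|^{-2}$ over
$G\cap\{|V|>N^{-1/3}\}$ are $O(1)$ and $O(\log N)$. The remaining error is thus
$O_P(\sqrt N\Delta+N^{-1/6}\log N)=o_P(1)$.
\end{proof}

\subsection{Approximation with finite dimensional statistics}\label{s4}

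Let $\calN$ be a standard complex normal variable. The Laguerre polynomials
$L_p$ are orthonormal for the exponential law of $|\calN|^2$. We have
$L_1(x)=1-x$, and in the corresponding $L^2$ space
$\log x+\gamma=-\sum_{p\ge1}L_p(x)/p$. Fix $d\ge2$ and put
\[
\chi_d(w)=-\sum_{p=2}^dL_p(|w|^2)/p .
\]
Let $t_0$ and $t_1$ be the coefficients of $L_0$ and $L_1$ in the expansion of
$\phi(w)-\log|w|^2=\log(1+N^{-2/3}|w|^{-2})$. Both are $O(N^{-2/3}\log N)$.
Define $\psi$ by
\begin{equation}\label{dec}
\phi(w)+\gamma=|w|^2-1+\chi_d(w)+\psi(w)+t_0+t_1L_1(|w|^2).
\end{equation}
Then $E\psi^2(\calN)\to\sum_{p>d}p^{-2}\le1/d$, and $E\psi^4(\calN)$ is bounded
in $N$. The function $\psi$ is radial and orthogonal to $1$ and $|w|^2$. It is
therefore orthogonal to every polynomial of degree at most three in ${\rm Re}\,w$
and ${\rm Im}\,w$. As in Fa\"y and Soulier (2001), we combine this orthogonality
with an Edgeworth type expansion.

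\begin{lemma}\label{l6}
The variable $T_N=N^{-1/2}\int_\Lambda a\,\psi(V)\,d\nu_N$ satisfies
$\limsup_NE\one_GT_N^2\le\sup a^2/d$.
\end{lemma}

\begin{proof}
Take $Q=0$ and consider two cases. In the first, $k=1$ and $\Psi=\psi^2$. In
the second, $k=2$, $\mu_1-\mu_2$ is a nonzero multiple of $2\pi/N$, and
$\Psi(w_1,w_2)=\psi(w_1)\psi(w_2)$. In both cases $\Sigma$ is half the identity
matrix. We claim that for some fixed $K$,
\begin{equation}\label{edge}
E\one_G\Psi(\bV)=\sum_{|\beta|<K}F_\beta\,E\partial^\beta\Psi(\bN)+O(N^{-2}).
\end{equation}

For each $K$,\[
\Phi(u)-e^{-|u|^2/4}\sum_{|\beta|<K}F_\beta(iu)^\beta
\]
is bounded on $\mathbb R^{2k}$, and is $O(R^{-K})$ for $|u|\le\theta_0\sqrt N$.
Indeed, for $|u|\le R/2$, Lemma \ref{l2} and Cauchy's estimates bound it by
$Ce^{-|u|^2/4}(|u|/R)^K$. For $R/2\le|u|\le\theta_0\sqrt N$ both terms are
smaller than any power of $N$, by Lemma \ref{l3}(i).

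On $G$ we have $|\bV|\le\sqrt2M/R\le N$. We may therefore multiply $\Psi(x)$ by
$\omega(x/N)$, where $\omega$ is a fixed smooth function with compact support
that equals one on the unit ball. This changes the Gaussian expectations in
\eqref{edge} by less than any power of $N$. The derivatives of order $r$ of the
truncated function are $O(N^{C_1+r/3})$, with $C_1$ depending only on $d$.
Hence its Fourier transform has $L^1$ norm $O(N^{C_2})$, and the part of this
norm coming from $|u|>\theta_0\sqrt N$ is smaller than any power of $N$.
Fourier inversion gives \eqref{edge} if $K$ is so large that
$N^{C_2}R^{-K}\le N^{-2}$.

By Gaussian integration by parts, $E\partial^\beta\psi(\calN)$ is the
expectation of $\psi(\calN)$ times a polynomial of degree $|\beta|$. It is
bounded, and it vanishes for $|\beta|\le3$. Similarly
$E\partial^\beta\psi^2(\calN)$ is bounded. So \eqref{edge} and \eqref{Fb} give
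\begin{align*}
E\one_G\psi^2(V(\mu_1))&\le E\psi^2(\calN)+O(1/R),\\
E\one_G\psi(V(\mu_1))\psi(V(\mu_2))&=O(R^{-8})=O(N^{-16/15}).
\end{align*}
Let $T_N(x)=N^{-1/2}\sum a(\mu)\psi(V(\mu))$, where the sum is over the
$\mu\in\Lambda$ of the form $2\pi(j+x)/N$ with integer $j$. Uniformly in $x$,
\[
E\one_GT_N^2(x)\le\sup a^2\,E\psi^2(\calN)+O(N^{-1/15}).
\]
Since $T_N$ is either $T_N(0)$ or $\int_0^1T_N(x)\,dx$, the lemma follows.
\end{proof}

Let $m_p=1$ for counting measure, and
$m_p=\int_{-\infty}^\infty(\sin\pi x/\pi x)^{2p}dx$ for Lebesgue measure. In
both cases $m_1=1$ and, for $p\ge1$,
\begin{equation}\label{mp}
\frac1N\int_\Lambda\!\int_\Lambda a(\lambda)a(\mu)|\rho(\lambda-\mu)|^{2p}
\,d\nu_N(\lambda)\,d\nu_N(\mu)\to m_p\,s^2(a).
\end{equation}
In the first case the left side is a Riemann sum. In the second, substitute
$\mu=\lambda+2\pi x/N$ and use dominated convergence.

\begin{lemma}\label{l7}
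We have $EA_N^2(a)\to v(a)$. For every $\delta>0$ there is a local sum $Q$ such
that $\limsup_N\|A_N(a)-Q\|_2\le\delta$.
\end{lemma}

\begin{proof}
Since $\|W\|_4\le C$, the frequencies outside $\Lambda$ contribute
$O(N^{-1/6})$ to $A_N(a)$ in $L^2$. By \eqref{cov}, $EA_N(a)=O(N^{-1/2})$. Next,
\[
{\rm cov}(|W(\lambda)|^2,|W(\mu)|^2)
=|EW(\lambda)\overline{W(\mu)}|^2+|EW(\lambda)W(\mu)|^2
+\frac{2\pi}N\,\frac{f_4(\lambda,-\lambda,\mu)+o(1)}{f(\lambda)f(\mu)} .
\]
The last term is the fourth cumulant, and its $o(1)$ is uniform by summability.
We integrate against $N^{-1}a(\lambda)a(\mu)$ over $\Lambda^2$, using
\eqref{rho}, \eqref{cov} and \eqref{mp}. The three terms give $s^2(a)+o(1)$,
$O(N^{-1/3}\log N)$ and $v(a)-s^2(a)+o(1)$. This proves the first assertion.

As $v(a)\le C\sup a^2$ and $A_N$ is linear in $a$, we may assume for the second
assertion that $a/f=\sum_{h=0}^He_h\cos h\lambda$. Extend the sum or integral
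defining $A_N(a)$ by symmetry to the whole circle, and use the orthogonality of
the exponentials. Up to $O(N^{-1/2})$ in $L^2$, we obtain
\[
A_N(a)=N^{-1/2}\sum_{t=1}^NY_t,\qquad
Y_t=\frac1{4\pi}\sum_{h=0}^He_h(X_tX_{t-h}-r_h).
\]
By H\"older's inequality $\|Y_0-Y_0^{(m)}\|_2=O(m^{-\alpha})$. In view of
\eqref{single}, we can take $Z_t=Y_t^{(m)}$ with $m$ large.
\end{proof}

\subsection{Normal approximation of the finite dimensional statistics}\label{s5}

Let
\[
U_N=N^{-1/2}\int_\Lambda a\,\chi_d(V)\,d\nu_N,\qquad
\tau_d^2=s^2(a)\sum_{p=2}^d\frac{m_p}{p^2}.
\]
By the central limit theorem for stationary $m$--dependent sequences, every
local sum satisfies $Q\tod N(0,\tau_Q^2)$ with $\tau_Q^2=\lim EQ^2$. The next
proof counts diagrams as in Breuer and Major (1983).

\begin{lemma}\label{l8}
The pair $(Q,U_N)$ converges in distribution to a pair of independent centered
normal variables with variances $\tau_Q^2$ and $\tau_d^2$.
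\end{lemma}

\begin{proof}
Let $\Psi(w_1,\dots,w_k)=\prod_{j=1}^k\chi_d(w_j)$. Applying
$\Psi(-i\partial_u)$ to $\Phi(u)=F(u)Ee^{iu\cdot\bN}$ at $u=0$ gives the exact
identity
\begin{equation}\label{poly}
E[\one_Ge^{iQ}\Psi(\bV)]
=\sum_{\beta=(\beta_1,\dots,\beta_k)}F_\beta\,
E\prod_{j=1}^k\partial^{\beta_j}\chi_d(\calN(\mu_j)).
\end{equation}
Only finitely many terms are nonzero. To compute $E[\one_Ge^{iQ}U_N^k]$ we
integrate \eqref{poly} against $N^{-k/2}\prod_ja(\mu_j)\,d\nu_N(\mu_j)$ over
$\Lambda^k$.

The function $L_p(|w|^2)$ is $(-1)^p/p!$ times the Wick monomial
$:\!w^p\bar w^p\!:$. So $\partial^{\beta_j}\chi_d$ is a linear combination of
Wick monomials of degree at least $4-|\beta_j|$. By the diagram formula (Janson
(1997), Theorem 3.12), the expectation of a product of Wick monomials is a sum
over the complete pairings of their letters in which no pair lies within one
monomial. Each pairing contributes the product of the covariances of its pairs.
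A pairing thus defines a graph on $\{1,\dots,k\}$, and an edge between $j$ and
$j'$ contributes a factor of modulus at most $|\rho(\mu_j-\mu_{j'})|\le1$.

Integrating along a spanning forest and using \eqref{rho}, we see that a graph
with $r$ components contributes
\[
O\big(R^{-|\beta|}N^{r-k/2}\log^kN\big).
\]
If the graph has $s$ isolated vertices, then $r\le(k+s)/2$. An isolated vertex
$j$ must have $|\beta_j|\ge4$, so $s\le|\beta|/4$. Since $N^{1/2}=R^{15/4}$,
the contribution is $O(R^{-|\beta|/16}\log^kN)$. All terms with $\beta\ne0$ are
therefore negligible.

For $\beta=0$ there are no isolated vertices, and only the graphs with $r=k/2$
remain. All their components have two vertices. We have
\[
EL_p(|\calN(\lambda)|^2)L_{p'}(|\calN(\mu)|^2)
=\one_{\{p=p'\}}|\rho(\lambda-\mu)|^{2p},
\]
so by \eqref{mp} each component contributes $\tau_d^2+o(1)$. Also
$F_0\to e^{-\tau_Q^2/2}$. Consequently
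\[
E[\one_Ge^{iQ}U_N^k]\to e^{-\tau_Q^2/2}E\mathcal Z^k,\qquad
\mathcal Z\sim N(0,\tau_d^2).
\]
This holds with $xQ$ in place of $Q$ for every real $x$, including $x=0$.
Expand $e^{iyU_N}$ by Taylor's formula, and bound the remainder by
$|y|^kE\one_GU_N^k/k!$ with $k$ even. Letting first $N$ and then $k$ tend to
infinity, and using $P(G)\to1$, we get
$Ee^{ixQ+iyU_N}\to\exp\{-(x^2\tau_Q^2+y^2\tau_d^2)/2\}$.
\end{proof}

\subsection{Proofs of the theorems}\label{s6}

\noindent{\it Proof of Theorems \ref{th1} and \ref{th2}.}
Positivity of the ordinates follows from Lemma \ref{l4}. Insert \eqref{dec}
into Lemma \ref{l5}. The terms with $t_0$ and $t_1$ contribute
$O_P(N^{-1/6}\log N)$. By Lemma \ref{l1},
$E\big||V|^2-|W|^2\big|=o(N^{-1/2})$, so the term $|V|^2-1$ contributes
$A_N(a)+o_P(1)$. Hence
\[
S_N(a)-A_N(a)=U_N+T_N+o_P(1).
\]
Choose $Q$ as in Lemma \ref{l7}, so that $|\tau_Q-v(a)^{1/2}|\le\delta$. By
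Lemmas \ref{l6} and \ref{l7}, the difference between
$(A_N(a),S_N(a)-A_N(a))$ and $(Q,U_N)$ tends to zero in probability if we let
first $N\to\infty$, and then $d\to\infty$ and $\delta\to0$. Lemma \ref{l8} now
gives \eqref{res}, with second variance $s^2(a)\sum_{p\ge2}m_p/p^2$. The sum
equals $\pi^2/6-1$ for counting measure and $\fK-1$ for Lebesgue measure. \qed

\medskip\noindent{\it Proof of Theorem \ref{th3}.}
Since $\log f$ is Lipschitz,
$n^{-1}\sum_{j\le n}\log(2\pi f(\lambda_j))=\log\sigma^2+O(1/N)$. Therefore
\[
\sqrt N\log(\hat\sigma_N^2/\sigma^2)=S_N(2)+o_P(1),\qquad
\sqrt N\log(\tilde\sigma_N^2/\sigma^2)=\tilde S_N(2).
\]
For uncorrelated data $2\pi f=\sigma^2$, and so
$\sqrt N\log(\hat r_N/\sigma^2)=A_N(2)+o_P(1)$. Apply Theorems \ref{th1} and
\ref{th2} with $a=2$. \qed

\medskip\noindent{\it Proof of Theorem \ref{th4}.}
We have $2\log\mathcal M_N=\log(N\tilde\sigma_N^2)-\gamma$, so the second limit
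follows from Theorem \ref{th3}.

Diagonalizing the circulant matrix gives
$|\det C_N|^2=\prod_{j=0}^{N-1}2\pi NI_N(\lambda_j)$. The real variables $W(0)$
and $W(\pi)$ are asymptotically standard normal, by \eqref{single} and the
central limit theorem for $m$--dependent sequences. Hence $\log I_N(0)$ and
$\log I_N(\pi)$ are $O_P(1)$. Since $I_N(\lambda_{N-j})=I_N(\lambda_j)$,
\[
2\log|\det C_N|=N\log N+2n(\log\hat\sigma_N^2-\gamma)+O_P(1),
\]
and Theorem \ref{th3} completes the proof. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Berkes, I., Horv\'ath, L. and Rice, G. (2016). On the asymptotic normality of
kernel estimators of the long run covariance of functional time series.
{\it J. Multivariate Anal.} 144, 150--175.

Bloomfield, P. (1973). An exponential model for the spectrum of a scalar time
series. {\it Biometrika} 60, 217--226.

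Breuer, P. and Major, P. (1983). Central limit theorems for non-linear
functionals of Gaussian fields. {\it J. Multivariate Anal.} 13, 425--441.

Chen, Z.-G. and Hannan, E.J. (1980). The distribution of periodogram ordinates.
{\it J. Time Ser. Anal.} 1, 73--82.

Choi, S. and Erd\'elyi, T. (2014). Average Mahler's measure and $L_p$ norms of
Littlewood polynomials. {\it Proc. Amer. Math. Soc. Ser. B} 1, 105--120.

Davis, H.T. and Jones, R.H. (1968). Estimation of the innovation variance of a
stationary time series. {\it J. Amer. Statist. Assoc.} 63, 141--149.

Efron, B. and Stein, C. (1981). The jackknife estimate of variance.
{\it Ann. Statist.} 9, 586--596.

Esseen, C.-G. (1966). On the Kolmogorov--Rogozin inequality for the
concentration function. {\it Z. Wahrsch. Verw. Gebiete} 5, 210--216.

Fa\"y, G. (2010). Moment bounds for non-linear functionals of the periodogram.
{\it Stochastic Process. Appl.} 120, 983--1009. arXiv:0807.5096.

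Fa\"y, G., Moulines, E. and Soulier, P. (2002). Nonlinear functionals of the
periodogram. {\it J. Time Ser. Anal.} 23, 523--553.

Fa\"y, G. and Soulier, P. (2001). The periodogram of an i.i.d.\ sequence.
{\it Stochastic Process. Appl.} 92, 315--343.

G\"otze, F. and Hipp, C. (1983). Asymptotic expansions for sums of weakly
dependent random vectors. {\it Z. Wahrsch. Verw. Gebiete} 64, 211--239.

Hannan, E.J. and Nicholls, D.F. (1977). The estimation of the prediction error
variance. {\it J. Amer. Statist. Assoc.} 72, 834--840.

Heinrich, L. (1982). A method for the derivation of limit theorems for sums of
$m$-dependent random variables. {\it Z. Wahrsch. Verw. Gebiete} 60, 501--515.

H\"ormann, S. and Kokoszka, P. (2010). Weakly dependent functional data.
{\it Ann. Statist.} 38, 1845--1884.

Janas, D. and von Sachs, R. (1995). Consistency for non-linear functions of the
periodogram of tapered data. {\it J. Time Ser. Anal.} 16, 585--606.

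Janson, S. (1997). {\it Gaussian Hilbert Spaces.} Cambridge University Press.

Konyagin, S.V. and Schlag, W. (1999). Lower bounds for the absolute value of
random polynomials on a neighborhood of the unit circle.
{\it Trans. Amer. Math. Soc.} 351, 4963--4980.

Meckes, M.W. (2009). Some results on random circulant matrices. In {\it High
Dimensional Probability V}, IMS Collections 5, 213--223. arXiv:0902.2472.

Nguyen, H.H. and Vu, V. (2014). Random matrices: law of the determinant.
{\it Ann. Probab.} 42, 146--167.

Velasco, C. (2000). Non-Gaussian log-periodogram regression.
{\it Econometric Theory} 16, 44--79.

Yakir, O. (2021). Approximately half of the roots of a random Littlewood
polynomial are inside the disk. {\it Studia Math.} 261, 227--240.

\endgroup
\end{document}
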